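\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,mathrsfs,esint,geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\sF}{\mathscr{F}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\GeoOpt}{GeoOpt}

\begin{document}

\title[Local Poincar\'e inequalities from a truncated entropy]
{Local Poincar\'e inequalities on metric spaces from a truncated entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rajala's theorem that the possibly branching $CD(K,N)$ spaces of Lott and Villani
support a local Poincar\'e inequality. The proof transports one superlevel set onto the ball and applies the
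definition of $CD(K,N)$ to one function, $s\log^+(s/a)$. It needs no limit of functionals and no bisection of
the ball, and it loses nothing in the constants. In a separate section we treat the curvature-dimension
condition of Sturm by means of a projection in $L^2$.
\end{abstract}

\maketitle

\section{Introduction}

Lower bounds on Ricci curvature imply local Poincar\'e inequalities. This was proved by Buser \cite{B1982} for
Riemannian manifolds and by Cheeger and Colding \cite{CC2000} for their limits. For the metric measure spaces
introduced by Sturm \cite{S2006I,S2006II} and by Lott and Villani \cite{LV2009}, the first proofs
\cite{LV2007,vR2008} relied on geodesics being almost surely unique, as they are in finite dimensional
nonbranching spaces. Rajala \cite{R2012a} removed this restriction. The aim of this note is to simplify his proof.

We write $\langle u\rangle_A=\fint_A u\,dm$ for the mean of $u$ over a set $A$ in a metric measure space
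$(X,d,m)$. Following \cite{HK1998}, we call a Borel function $g\colon X\to[0,\infty]$ an upper gradient of $u$ when
\[
 |u(\gamma_0)-u(\gamma_1)|\le l(\gamma)\int_0^1 g(\gamma_t)\,dt
\]
along all constant speed curves $\gamma\colon[0,1]\to X$ of finite length $l(\gamma)$.

Fix $K\le0$ and $N\in[1,\infty]$. Put $\kappa=\sqrt{|K|/(N-1)}$ if $1<N<\infty$, and $\kappa=0$ if $N=1$.
Curvature enters the estimates through the quantity
\[
 \Lambda(D)=\begin{cases}
  e^{|K|D^2/6} & \text{if }N=\infty,\\[2pt]
  \left(\frac{\sinh(\kappa D)}{\kappa D}\right)^{N-1} & \text{if }N<\infty\text{ and }\kappa>0,\\[2pt]
  1 & \text{if }N<\infty\text{ and }\kappa=0.
 \end{cases}
\]
Unless we say otherwise, $CD(K,N)$ is meant in the sense of Lott and Villani, as in \cite{R2012a}.

\begin{theorem}[Rajala]\label{thm:main}
 Let $(X,d,m)$ be a $CD(K,N)$ space with $K\le0$ and $N\in[1,\infty]$. If $u\colon X\to\R$ is continuous and
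 $g$ is an upper gradient of $u$, then for all $x\in X$ and $r>0$
 \[
  \int_{B(x,r)}|u-\langle u\rangle_{B(x,r)}|\,dm\le 4r\Lambda(2r)\int_{B(x,2r)}g\,dm.
 \]
\end{theorem}

For $N=\infty$ the constant is $4re^{2|K|r^2/3}\le 4re^{|K|r^2}$, so this contains the main theorem
\cite[Theorem 1.1]{R2012a}. In finite dimension, volume comparison turns the integrals into averages.

\begin{corollary}\label{cor:finite}
 If in addition $N<\infty$, then
 \[
  \fint_{B(x,r)}|u-\langle u\rangle_{B(x,r)}|\,dm
  \le 2^{N+2}r\,\Lambda(2r)\cosh(\kappa r)^{N-1}\fint_{B(x,2r)}g\,dm.
 \]
 For $K=0$ the constant is $2^{N+2}r$.
\end{corollary}

Since $\Lambda(2r)\le e^{2r\sqrt{(N-1)|K|}}$, this gives \cite[Theorem 1.2]{R2012a} in its corrected form.
The original statement omits a $\cosh$ factor that comes from the doubling constant when $K<0$, as Rajala
points out in the introduction of \cite{R2012b}. We do not claim the version without that factor.

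\subsection{The condition of Sturm}

Sturm's definition involves only the entropy functionals, so the short proof does not apply to it.
Rajala obtained the Poincar\'e inequality in this setting in \cite{R2012b}, by constructing geodesics out of
midpoints that minimize an excess mass. Variants of the construction appear in \cite[Section 4]{AGMR2015} and,
in condensed form, in \cite[Lemma 4.16]{G2023}. As a supplement we show that the midpoints can be found by
projecting a constant onto a convex subset of $L^2$. This requires no compactness argument and treats finite
and infinite $N$ together.

\begin{theorem}\label{thm:Sturm}
 For $N\in(1,\infty]$, Theorem \ref{thm:main} and Corollary \ref{cor:finite} hold with the same constants in
 $CD(K,N)$ spaces in the sense of Sturm.
\end{theorem}

Section \ref{sec:prelim} collects the definitions. Theorem \ref{thm:main} and its corollary are proved in
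Section \ref{sec:Poincare}. Theorem \ref{thm:Sturm} is proved in Section \ref{sec:Sturm}, on which nothing
else depends.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(X,d)$ is complete, separable and geodesic, and $m$ is a Borel measure that is positive and finite
on balls. The notation $\mu\le cm$ means that $\mu$ has a density with respect to $m$ which is at most $c$.

\subsection{Optimal geodesic plans}

Let $\Geo(X)$ be the space of constant speed geodesics $\gamma\colon[0,1]\to X$, so that
$l(\gamma)=d(\gamma_0,\gamma_1)$, and let $e_t(\gamma)=\gamma_t$. For probability measures $\mu_0,\mu_1$ on $X$,
the squared Wasserstein distance $W_2^2(\mu_0,\mu_1)$ is the infimum of $\int d^2\,d\sigma$ over their
couplings $\sigma$. The set $\GeoOpt(\mu_0,\mu_1)$ consists of the probability measures $\pi$ on $\Geo(X)$ for
which $(e_0,e_1)_\#\pi$ is a coupling attaining this infimum.

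\subsection{Convex functionals}

A continuous convex function $F\colon[0,\infty)\to\R$ with $F(0)=0$ belongs to $\mathcal{DC}_N$, $N<\infty$, if
$\lambda^NF(\lambda^{-N})$ is convex in $\lambda>0$. It belongs to $\mathcal{DC}_\infty$ if
$e^\lambda F(e^{-\lambda})$ is convex in $\lambda\in\R$. For a measure with Lebesgue decomposition
$\mu=\rho m+\mu^\perp$ we set
\[
 \sF(\mu)=\int_XF(\rho)\,dm+F'(\infty)\mu^\perp(X),\qquad F'(\infty)=\lim_{s\to\infty}\frac{F(s)}s,
\]
where $\infty\cdot0=0$. The choices $F(s)=s\log s$ and $F(s)=-s^{1-1/N}$ give the entropies $\sE_\infty$
and $\sE_N$.

\subsection{Curvature-dimension conditions}

For $K\le 0$ the distortion coefficients are
\[
 \beta_t(l)=\begin{cases}
  e^{K(1-t^2)l^2/6} & \text{if }N=\infty,\\[2pt]
  \left(\frac{\sinh(t\kappa l)}{t\sinh(\kappa l)}\right)^{N-1} & \text{if }N<\infty,
 \end{cases}
\]
extended by continuity when $t\kappa l=0$. The function $\sinh(s)/s$ is increasing and at least $1$
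for $s>0$. Hence in all cases
\begin{equation}\label{eq:beta}
 \beta_t(l)\ge\frac1{\Lambda(D)}\qquad\text{for }t\in[0,1]\text{ and }l\le D.
\end{equation}

We need the definition of $CD(K,N)$ only for probability measures $\mu_0=\rho_0m$ and $\mu_1=\rho_1m$ with
bounded supports. For these it says that there is $\pi\in\GeoOpt(\mu_0,\mu_1)$ such that, for all
$F\in\mathcal{DC}_N$ and $t\in[0,1]$,
\begin{equation}\label{eq:CD}
 \sF((e_t)_\#\pi)\le\int\left((1-t)\frac{F(s_0)}{s_0}+t\frac{F(s_1)}{s_1}\right)d\pi(\gamma),
\end{equation}
where
\[
 s_0=\frac{\rho_0(\gamma_0)}{\beta_{1-t}(l(\gamma))}\qquad\text{and}\qquad
 s_1=\frac{\rho_1(\gamma_1)}{\beta_t(l(\gamma))}.
\]
See \cite[Chapter 29]{V2009} or \cite[Section 2]{R2012a}.

\section{Proof of the Poincar\'e inequalities}\label{sec:Poincare}

We first compare the argument with that of \cite{R2012a}. Its plan is Rajala's: choose a transport inside the
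ball that depends on $u$, bound the density along it, and integrate the upper gradient as in
\cite[Theorem 2.5]{LV2007}. We change the first two steps.

To bound the density, Rajala follows \cite[Theorem 30.20]{V2009}: he estimates all its $L^p$ norms and lets
$p\to\infty$. We observe instead that $\mathcal{DC}_N$ contains a nonnegative function vanishing exactly on
$[0,a]$. For this function the right-hand side of \eqref{eq:CD} is zero, so \eqref{eq:CD} is itself the density
bound. This is the classical truncation device for maximum principles. The usual truncation $(s-a)^+$ is not in
$\mathcal{DC}_N$ for $N>1$, but the truncated entropy is.

To choose the transport, Rajala cuts the ball at a median of $u$ into two sets of exactly equal measure. For
this one has to know that $m$ has no atoms, and to divide a level set of $u$ in a prescribed ratio. A double
integral then leads from the median back to the mean. We move the set where $u$ exceeds its mean onto the whole
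ball. If this set is small the density bound is poor, but the measure of the set also multiplies the quantity
being estimated, and the two factors cancel. Thus no balancing is needed.

\begin{lemma}\label{lma:density}
 In a $CD(K,N)$ space with $K\le0$, let $\mu_0,\mu_1\le cm$ be probability measures concentrated on a common
 set of diameter at most $D$. Then some $\pi\in\GeoOpt(\mu_0,\mu_1)$ satisfies $(e_t)_\#\pi\le c\Lambda(D)m$
 for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
 Let $a=c\Lambda(D)$ and $F(s)=s\log^+(s/a)$. Then $F\in\mathcal{DC}_N$, because
 \[
  F(s)=\Big(s\log\frac sa\Big)^+,\quad \lambda^NF(\lambda^{-N})=(-N\log\lambda-\log a)^+,\quad
  e^\lambda F(e^{-\lambda})=(-\lambda-\log a)^+
 \]
 are positive parts of convex functions. Take $\pi$ as in \eqref{eq:CD}. By \eqref{eq:beta} we have
 $s_0,s_1\le a$ for $\pi$-almost every $\gamma$, so $\sF((e_t)_\#\pi)\le0$. As $F\ge0$, $F>0$ on $(a,\infty)$
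 and $F'(\infty)=\infty$, this says that $(e_t)_\#\pi\le am$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 Let $B=B(x,r)$ and $A=\{y\in B:u(y)>\langle u\rangle_B\}$. The function $u-\langle u\rangle_B$ has integral
 zero over $B$, so
 \begin{equation}\label{eq:identity}
  \int_B|u-\langle u\rangle_B|\,dm=2m(A)\big(\langle u\rangle_A-\langle u\rangle_B\big).
 \end{equation}
 We may therefore assume $m(A)>0$. Let $\pi$ be given by Lemma \ref{lma:density} for $\mu_0=m|_A/m(A)$ and
 $\mu_1=m|_B/m(B)$, with $c=1/m(A)$ and $D=2r$. A geodesic with endpoints in $B$ has length at most $2r$. Each
 of its points is within $r$ of an endpoint and so lies in $B(x,2r)$. Hence
 \begin{equation}\label{eq:means}
 \begin{split}
  \langle u\rangle_A-\langle u\rangle_B&=\int\big(u(\gamma_0)-u(\gamma_1)\big)\,d\pi(\gamma)\\
  &\le2r\int_0^1\!\!\int g(\gamma_t)\,d\pi(\gamma)\,dt
  \le\frac{2r\Lambda(2r)}{m(A)}\int_{B(x,2r)}g\,dm.
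 \end{split}
 \end{equation}
 Inserting this in \eqref{eq:identity} proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
 Let $V(r)=\int_0^r\sinh(\kappa s)^{N-1}ds$ if $\kappa>0$, and $V(r)=r^N$ if $\kappa=0$. The Bishop--Gromov
 inequality (\cite[Theorem 2.3]{S2006II}, \cite[Chapter 30]{V2009}) states that $m(B(x,r))/V(r)$ is
 nonincreasing in $r$. Together with $\sinh 2s=2\sinh s\cosh s$ it gives
 \[
  \frac{m(B(x,2r))}{m(B(x,r))}\le\frac{V(2r)}{V(r)}\le2^N\cosh(\kappa r)^{N-1}.
 \]
 Now divide the inequality of Theorem \ref{thm:main} by $m(B(x,r))$.
\end{proof}

\begin{remarks}
 (i) As in \cite{R2012a}, writing $\langle u\rangle_B$ presupposes that $u$ is integrable on $B$. This is
 automatic when $g$ is integrable on $B(x,2r)$. Indeed, \eqref{eq:means} holds for every Borel set $A\subset B$
 of positive measure. Choose one on which $u$ is bounded, apply \eqref{eq:means} to $-\min\{|u|,k\}$, which also
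 has $g$ as an upper gradient, and let $k\to\infty$.

 (ii) Letting $p\to\infty$ requires one plan that satisfies \eqref{eq:CD} for infinitely many functions $F$.
 The proof above uses a single $F$, fixed before the plan is chosen. It therefore works unchanged if the plan in
 the definition is allowed to depend on $F$.
\end{remarks}

\section{Proof under the condition of Sturm}\label{sec:Sturm}

Let $K\le0$ and $N\in(1,\infty]$. We use Sturm's condition, as formulated in \cite[Section 2]{R2012b}, only at
time $\frac12$. It says that any two probability measures $\mu_i=\rho_im$ with bounded supports and densities
are joined by some $\pi\in\GeoOpt(\mu_0,\mu_1)$ for which $\nu=(e_{1/2})_\#\pi$ satisfies
\begin{equation}\label{eq:Sturm}
 \sE_N(\nu)\le\begin{cases}
  \frac12\sE_\infty(\mu_0)+\frac12\sE_\infty(\mu_1)+\frac{|K|}8W_2^2(\mu_0,\mu_1) & \text{if }N=\infty,\\[4pt]
  -\frac12\int\beta_{1/2}(l(\gamma))^{\frac1N}
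   \big(\rho_0(\gamma_0)^{-\frac1N}+\rho_1(\gamma_1)^{-\frac1N}\big)\,d\pi & \text{if }N<\infty.
 \end{cases}
\end{equation}
Strong displacement convexity of $\sE_N$ implies \eqref{eq:Sturm} with $K=0$, so for these $N$ the argument
also gives \cite[Theorem 1.3]{R2012a}.

We also use the following standard facts \cite{L2007,AG2013}. The probability measures with finite second moment
form a complete geodesic space under $W_2$, and its geodesics are exactly the curves $t\mapsto(e_t)_\#\pi$ with
$\pi\in\GeoOpt(\mu_0,\mu_1)$. In particular the midpoints of $\mu_0$ and $\mu_1$ are exactly the measures
$(e_{1/2})_\#\pi$. They form a $W_2$-closed set which is stable under convex combinations.

The idea is to fill the space as nearly as possible to a level $a$ with mass taken from a midpoint. If mass is
left over, we reroute it together with the mass on the set $S$ that is full. Optimality forces all of it to land
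in $S$, whereas \eqref{eq:Sturm} spreads it over a larger set. The rerouting and the dyadic iteration come from
\cite{R2012b}, where the scheme of minimizing over midpoints is credited to Sturm. What we change is the
minimization problem.

\begin{lemma}\label{lma:midpoint}
 Assume \eqref{eq:Sturm}. Let $\mu_0,\mu_1\le cm$ be probability measures with bounded supports, and suppose that
 every plan in $\GeoOpt(\mu_0,\mu_1)$ is concentrated on geodesics of length at most $D$. Then for each
 $a>b:=c/\beta_{1/2}(D)$ they have a midpoint $\mu\le am$.
\end{lemma}

\begin{proof}
 All midpoints are concentrated on one ball $\Omega$. The set
 \[
  \mathcal C=\{\varphi\in L^2(\Omega,m):0\le\varphi m\le\mu\text{ for some midpoint }\mu\}
 \]
 is nonempty and convex. Let $f$ be the point of its closure nearest to the constant $a$. Then $\int f\,dm\le1$,
 and $f\le a$ because $\min\{f,a\}$ also lies in the closure. Put $h=a-f\ge0$ and $S=\{y\in\Omega:h(y)=0\}$.
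 The projection satisfies
 \begin{equation}\label{eq:projection}
  \int h\varphi\,dm\le\int hf\,dm
 \end{equation}
 for $\varphi\in\mathcal C$. By truncation and monotone convergence, the same holds whenever $\varphi\ge0$ and
 $\varphi m$ lies below a midpoint.

 Choose $f_k\in\mathcal C$ converging to $f$ in $L^2$, hence in $L^1$, and $\pi_k\in\GeoOpt(\mu_0,\mu_1)$ with
 $f_km\le\mu^k:=(e_{1/2})_\#\pi_k$. Then
 \begin{equation}\label{eq:theta}
  \theta_k:=1-\int_{\Omega\setminus S}f_k\,dm\ \longrightarrow\
  \theta:=1-\int_{\Omega\setminus S}f\,dm\ge\int_Sf\,dm=a\,m(S).
 \end{equation}
 If $\theta=0$, then $\int f\,dm=1$. In this case $\mu^k\to fm$ in total variation, hence in $W_2$, and $fm$ is
 the required midpoint.

 Suppose that $\theta>0$, and consider only $k$ with $\theta_k>0$. Let $w_k\colon X\to[0,1]$ be the density of
 $\mu^k-f_km|_{\Omega\setminus S}$ with respect to $\mu^k$. Then $\pi_k'=\theta_k^{-1}(w_k\circ e_{1/2})\pi_k$ is
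 a probability measure whose endpoint marginals are at most $(c/\theta_k)m$. Join these marginals by a plan
 $\tilde\pi_k$ satisfying \eqref{eq:Sturm}. Let $\nu_k=(e_{1/2})_\#\tilde\pi_k$, and let $\eta_km$ be the
 absolutely continuous part of $\nu_k$.

 The probability measure $\pi_k-\theta_k\pi_k'+\theta_k\tilde\pi_k$ has the same endpoint marginals as $\pi_k$ and
 no greater cost, so it belongs to $\GeoOpt(\mu_0,\mu_1)$. Thus $\tilde\pi_k$ is concentrated on geodesics of
 length at most $D$, and $f_km|_{\Omega\setminus S}+\theta_k\nu_k$ is a midpoint. Since $h=0$ on $S$,
 inequality \eqref{eq:projection} gives
 \[
  0\le\delta_k:=\int h\eta_k\,dm\le\frac1{\theta_k}\int h(f-f_k)\,dm\longrightarrow0.
 \]
 Fix $\lambda>0$. If $N=\infty$, then $\nu_k=\eta_km$, and \eqref{eq:Sturm} followed by Jensen's inequality yields
 \[
  \frac{\theta_k}b\le e^{-\sE_\infty(\nu_k)}
  =e^{\lambda\delta_k}\exp\int\log\frac{e^{-\lambda h}}{\eta_k}\,d\nu_k
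  \le e^{\lambda\delta_k}\int_\Omega e^{-\lambda h}\,dm.
 \]
 If $N<\infty$, then \eqref{eq:Sturm} followed by H\"older's inequality yields
 \[
  \frac{\theta_k}b\le\left(\int\eta_k^{1-\frac1N}dm\right)^N
  \le(1+\lambda\delta_k)^{N-1}\int_\Omega(1+\lambda h)^{1-N}\,dm.
 \]
 Letting $k\to\infty$ and then $\lambda\to\infty$, we get $\theta\le b\,m(S)$ in both cases. As $b<a$ and
 $\theta>0$, this contradicts \eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sturm}]
 It suffices to prove Lemma \ref{lma:density} with the bound $e^\varepsilon c\Lambda(D)m$ for each
 $\varepsilon>0$. The rest of Section \ref{sec:Poincare} then applies, and we let $\varepsilon\downarrow0$ at the
 end. So let $\mu_0,\mu_1,c,D$ be as in that lemma, and put
 \[
  W=W_2(\mu_0,\mu_1),\qquad c_n=e^{\varepsilon(1-2^{-n})}\frac{c\Lambda(D)}{\Lambda(2^{-n}D)}.
 \]
 The identity $\beta_{1/2}(l)=\Lambda(l/2)/\Lambda(l)$ shows that $c_{n+1}>c_n/\beta_{1/2}(2^{-n}D)\ge c_n$.

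 Suppose that measures $\mu_t\le c_nm$ with bounded supports and $W_2(\mu_s,\mu_t)=|t-s|W$ have been chosen at
 all multiples of $2^{-n}$ in $[0,1]$. For $n=0$ these are the given measures. For consecutive times $s<t$, glue
 any optimal coupling of $(\mu_s,\mu_t)$ to optimal couplings of $(\mu_0,\mu_s)$ and $(\mu_t,\mu_1)$. The
 resulting random points satisfy
 \[
  W\le\|d(x_0,x_1)\|_2\le\|d(x_0,x_s)+d(x_s,x_t)+d(x_t,x_1)\|_2\le W.
 \]
 By the equality case of Minkowski's inequality, $d(x_s,x_t)=(t-s)d(x_0,x_1)\le2^{-n}D$ almost surely.
 Lemma \ref{lma:midpoint} therefore provides a midpoint $\mu_{(s+t)/2}\le c_{n+1}m$, which completes the
 inductive step.

 By completeness the dyadic family extends to a geodesic $\mu_t=(e_t)_\#\pi$. The bound
 $\mu_t\le e^\varepsilon c\Lambda(D)m$ holds at dyadic times and passes to weak limits, so it holds for all $t$.
\end{proof}

\begin{remark}
 For $N=\infty$, \cite[Theorem 1.2]{R2012b} has the constant $8re^{|K|r^2/3}$, whose exponent is smaller than
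 ours. There the product $\prod_{n\ge0}e^{|K|4^{-n}D^2/8}$ is evaluated as $e^{|K|D^2/12}$, whereas its value is
 $e^{|K|D^2/6}$. No coefficient of $|K|r^2$ below $\frac12$ is possible when $K<0$. To see this, take the
 $CD(K,\infty)$ space $\R$ with $dm=e^{|K|y^2/2}dy$, and let $u(y)=\max\{-1,\min\{y,1\}\}$ and
 $g=\chi_{[-1,1]}$. For $r\ge2$ the left-hand side of the Poincar\'e inequality on $B(0,r)$ is at least
 $e^{|K|(r-1)^2/2}$, while the integral of $g$ does not depend on $r$.
\end{remark}

\end{document}
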